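\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lt}{lt}

\title[Nilpotent orbit closures in Hermitian symmetric pairs]{Multiplicities and normality for nilpotent orbit closures in Hermitian symmetric pairs}
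\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,K)$ be a complex symmetric pair of Hermitian type, classical or exceptional. For $G$ not of type $\mathsf C$, we describe the coordinate ring of the closure of every nilpotent $K$-orbit in the isotropy representation by means of Kostant--Kumar modules. This gives a uniform, cancellation-free formula for its bigraded multiplicities. In type $\mathsf C$ the formula holds exactly for the spherical orbits. We also prove that all nilpotent orbit closures of the two exceptional Hermitian pairs are normal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simple complex algebraic group and $K$ a symmetric subgroup of Hermitian type, that is, a Levi subgroup of a proper parabolic subgroup with Abelian unipotent radical. Then
\[\mathfrak g=\gk\oplus\gp,\qquad \gp=\gp_1\oplus\gp_2,\]
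where $\gp_1$ and $\gp_2$ are dual simple $K$-modules. The closure of a nilpotent orbit $Ke\subset\gp$ is stable under rescaling the two components separately, so $\C[\ol{Ke}]$ is a bigraded $K$-module.

When $Ke$ is spherical, Bravi and Gandini proved that $\ol{Ke}$ is normal and determined this module, in \cite{BG1} for classical $G$ and in \cite{BG2} for exceptional $G$. Here we study arbitrary nilpotent orbits, whose coordinate rings are in general not multiplicity-free.

Fix a maximal torus and a Borel subgroup $T\subset B\subset K$, with Weyl group $W$. For $i=1,2$, let $\gamma^i_1,\dots,\gamma^i_r$ be the cascade of strongly orthogonal long roots of $\gp_i$, starting from its highest weight. We identify a partition $\lambda$ having $\ell(\lambda)\le r$ parts with the weight $\sum_j\lambda_j\gamma^i_j$. In pairs $(\lambda,\mu)$, the first entry always refers to $\gp_1$ and the second to $\gp_2$. For a $B$-stable subspace $I\subset\gp_i$ and $0\le k\le r$, we use the Bruhat order to define
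\[W(I,k)=\{u\in W:\ u\le u'\text{ for some $u'$ such that $u'\gamma^i_1,\dots,u'\gamma^i_k$ are weights of $I$}\}.\]

Let $\{h,e,f\}$ be a normal triple, conjugated so that $h\in\mathfrak t$ is dominant for $K$. Let $I_i\subset\gp_i$ be the sum of the eigenspaces of $h$ with eigenvalue at least $2$, and put
\[\Omega(\lambda,\mu)=\{u^{-1}v:\ u\in W(I_1,\ell(\lambda)),\ v\in W(I_2,\ell(\mu))\}.\]

\begin{maintheorem}\label{A}
Suppose that $G$ is not of type $\mathsf C_n$, $n\ge2$, and let $e\in\gp$ be nilpotent. The component of bidegree $(a,b)$ of $\C[\ol{Ke}]$ is dual to the $K$-module
\[\bigoplus_{|\lambda|=a,\ |\mu|=b}\ \sum_{w\in\Omega(\lambda,\mu)}U(\gk)(v_\lambda\otimes v_{w\mu})\ \subset\bigoplus_{|\lambda|=a,\ |\mu|=b}V(\lambda)\otimes V(\mu).\]
The multiplicity of $V(\tau)^*$ in this component is the number of triples $(\lambda,\mu,\pi)$ with $|\lambda|=a$, $|\mu|=b$ and
\[\pi\in\bigcup_{w\in\Omega(\lambda,\mu)}\cB_w(\mu),\qquad \lambda+\operatorname{wt}\pi=\tau,\qquad \varepsilon_\alpha(\pi)\le\langle\lambda,\alpha^\vee\rangle\ \text{ for all simple roots $\alpha$ of $K$},\]
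where $\cB_w(\mu)$ is the Demazure crystal.

If $G$ is of type $\mathsf C_n$, $n\ge 2$, this description is valid if and only if $Ke$ is spherical.
\end{maintheorem}

\begin{maintheorem}\label{B}
Let $e\in\gp$ be nilpotent. If $G$ is simply laced, then $\ol{Ke}$ is seminormal. If $G$ is of type $\mathsf E_6$ or $\mathsf E_7$, then $\ol{Ke}$ is normal.
\end{maintheorem}

Theorem~\ref{A} applies to every orbit treated in \cite{BG1}. Together, the two theorems settle both questions for the exceptional Hermitian pairs, which have thirteen non-spherical nilpotent orbits. We do not determine the multiplicities of the non-spherical orbits in type $\mathsf C$. For $(\mathrm{SO}(2n),\mathrm{GL}(n))$ we prove only seminormality; the proof of Theorem~\ref{A} does not need more. In type $\mathsf A$ normality is known from Lusztig's embedding into affine Schubert varieties \cite[\S11]{Lu}.

For the whole nilpotent cone, the ungraded multiplicities are due to Kostant and Rallis \cite{KR}. Crystals were used to compute graded multiplicities for several classical nilpotent cones in \cite{LL,Fr,FH}. Orr and Shimozono \cite{OS} gave positive formulas for certain modules attached to cyclic quivers, and theta lifts in the stable range are treated in \cite{NOZ}. The modules $U(\gk)(v_\lambda\otimes v_{w\mu})$ are the Kostant--Kumar modules of \cite{Ku}; for their decomposition see \cite{KRV}.

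Our method is to degenerate $\ol{Ke}$ to a multicone over a union of $K$-orbit closures in a product of two flag varieties, and to prove that the limit is reduced. It is inspired by Brion's degenerations of orbit closures \cite{Br}. The positivity condition in Section~\ref{s1} is the one that He and Thomsen \cite{HT} use to construct Frobenius splittings; we use log canonical centers instead. In type $\mathsf A$, the part of Theorem~\ref{leading} that concerns a single subspace is closely related to the Cauchy identities for staircase matrices \cite{La,FKM}.

Section~\ref{s1} contains a criterion for the reducedness of such limits. In Section~\ref{s2} we study the $B$-stable subspaces of $\gp_i$ and give a sufficient condition for normality. In Section~\ref{s3} we compute the limit in the simply laced case, and in Section~\ref{s4} we prove the two theorems. Appendix~\ref{app} lists the non-spherical orbits of exceptional type.

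\subsection*{Notation}
We write $V(\lambda)$ for the simple module of highest weight $\lambda$, $v_{w\lambda}$ for an extremal vector, and $V_w(\lambda)=U(\mathfrak b)v_{w\lambda}$ for a Demazure module. Weights are compared in the dominance order. The ideal of a closed subset $Z$ is $\cI(Z)$, and the canonical divisor of a normal variety $Y$ is $\kappa_Y$. Simple roots are numbered as in Bourbaki.

\section{A criterion for the reducedness of a limit}\label{s1}

In this section $\Gamma$ is a connected reductive group, with a maximal torus and a Borel subgroup $T_\Gamma\subset B_\Gamma$. For a dominant weight $\xi$, let $\C[\Gamma]_{\le\xi}$ be the span of the matrix coefficients of the modules $V(\nu)$ with $\nu\le\xi$. Define $\C[\Gamma]_{<\xi}$ similarly.

We call a connected reductive subgroup $N\subset\Gamma$ \emph{admissible} if $N\cap T_\Gamma$ and $B_N=N\cap B_\Gamma$ are a maximal torus and a Borel subgroup of $N$, and every simple coroot of $N$ is a sum of at most two simple coroots of $\Gamma$.

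\begin{proposition}\label{criterion}
Let $N,N'\subset\Gamma$ be admissible, let $\Theta$ be a non-empty union of sets of the form $N\,\ol{B_\Gamma wB_\Gamma}\,N'$, and let $\xi$ be dominant.
\begin{enumerate}
\item The ring $\bigoplus_{n\ge0}\C[\Gamma]_{\le n\xi}/(\cI(\Theta)\cap\C[\Gamma]_{\le n\xi})$ is seminormal.
\item If $f\in\C[\Gamma]_{\le\xi}$ and $f^n\in\cI(\Theta)+\C[\Gamma]_{<n\xi}$ for some $n\ge1$, then $f\in\cI(\Theta)+\C[\Gamma]_{<\xi}$.
\end{enumerate}
\end{proposition}

Recall that a reduced ring is seminormal if, whenever $x^3=y^2$, there is a unique $c$ with $c^2=x$ and $c^3=y$ \cite{Sw}. By uniqueness, the invariants of a group acting on a seminormal ring form a seminormal ring. A finitely generated reduced $\C$-algebra is seminormal if and only if it has no proper reduced finite extension that is bijective on closed points.

By a \emph{stratum} of a log canonical pair $(Y,\Delta)$ we mean either $Y$ or a log canonical center. We use the following theorem of Koll\'ar and Kov\'acs \cite[Theorem~1.5, Remark~1.11]{KK}. Let $Y\to Y'$ be a proper surjection of normal varieties with connected fibers, and let $(Y,\Delta)$ be log canonical with $\kappa_Y+\Delta\sim_{\mathbb Q}0$. Then the image of any union of strata is Du Bois, hence seminormal.

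\begin{lemma}\label{cones}
Let $(Y,\Delta)$ be log canonical, with $Y$ smooth projective and $-(\kappa_Y+\Delta)$ semiample. Let $\cL$ be a globally generated line bundle and $R=\bigoplus_{n\geq0} H^0(Y,\cL^n)$. For $C\subset Y$ closed, let $R_C\subset R$ be the ideal spanned by the sections vanishing on $C$. If $C$ and $C'$ are non-empty unions of strata, then $R/R_C$ is seminormal and $R_C+R_{C'}$ is a radical ideal.
\end{lemma}

\begin{proof}
Add to $\Delta$ a general member of $|-m(\kappa_Y+\Delta)|$ with coefficient $1/m$, for $m$ large and divisible. The pair remains log canonical and the strata remain strata, so we may assume $\kappa_Y+\Delta\sim_{\mathbb Q}0$.

Let $p\colon E\to Y$ be the total space of $\cL^{-1}$, with zero section $E_0$. The pair $(E,p^*\Delta+E_0)$ is log canonical, its log canonical divisor is $p^*(\kappa_Y+\Delta)$, and $p^{-1}(C)$ is a union of strata. The map $E\to\Spec R$ is proper and surjective with connected fibers, and it sends $p^{-1}(C)$ onto $\Spec R/R_C$. This proves the first claim.

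In particular, the fiber product of $R/R_C$ and $R/R_{C'}$ over $R/(R_C+R_{C'})$ is seminormal, since it equals $R/R_{C\cup C'}$. The fiber product over $R/\sqrt{R_C+R_{C'}}$ is a reduced finite extension of it with the same closed points. So the two rings coincide, and the second claim follows.
\end{proof}

Let $\partial$ be the sum of the Schubert divisors of $\Gamma/B_\Gamma$. The Bott--Samelson variety of the longest element, with its normal crossing boundary, is a crepant model of $(\Gamma/B_\Gamma,\partial)$ \cite[\S2.2]{BK}. Hence this pair is log canonical and all Schubert varieties are strata.

It follows that Lemma~\ref{cones} applies to $(\Gamma/B_\Gamma)^2=\Gamma\times_{B_\Gamma}\Gamma/B_\Gamma$ with $\Delta=\Gamma\times_{B_\Gamma}\partial$. Indeed, $-(\kappa+\Delta)$ is the ample class $(\rho,\rho)$. Every closed $\Gamma$-stable subset is a union of strata of this pair.

\begin{proof}[Proof of Proposition~\ref{criterion}]
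Let $\ol\Gamma$ be the wonderful compactification of the adjoint group of $\Gamma$, with boundary $E_\Gamma$ and closed orbit $F$. We recall some facts from \cite{DP} and \cite[Chapter~6]{BK}. There are globally generated line bundles $\cL_\xi$ with $H^0(\ol\Gamma,\cL_\xi)=\C[\Gamma]_{\le\xi}$, and the sections vanishing on $F$ form $\C[\Gamma]_{<\xi}$. The sum $D_\Gamma$ of the colors is the divisor of the section $x\mapsto\langle\eta,xv_\rho\rangle$ of $\cL_\rho$, where $\eta\in V(\rho)^*$ is a highest weight vector. Moreover $-\kappa_{\ol\Gamma}=E_\Gamma+2D_\Gamma$.

The orbit $F\cong(\Gamma/B_\Gamma)^2$ is the transversal intersection of the components of $E_\Gamma$, and $D_\Gamma$ cuts out on it the sum of all Schubert divisors. By inversion of adjunction \cite{Kw}, the pair $(\ol\Gamma,E_\Gamma+D_\Gamma)$ is log canonical near $F$. The locus where it is not log canonical is closed and $B_\Gamma\times B_\Gamma$-stable. If it were non-empty it would contain a fixed point, and such a point lies in $F$. So the pair is log canonical.

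The orbit $F$ is a stratum. So is the closure of every Bruhat double coset, because on the open orbit the pair is a smooth pullback of $(\Gamma/B_\Gamma,\partial)$.

Put $Y=N/B_N\times N'/B_{N'}\times\ol\Gamma$. For a closed $B_\Gamma\times B_\Gamma$-stable subset $C\subset\ol\Gamma$, set
\[\wt C=\{(nB_N,n'B_{N'},x)\in Y:\ n^{-1}xn'\in C\}.\]
Locally over $N/B_N\times N'/B_{N'}$, the pair $(Y,\wt E_\Gamma+\wt D_\Gamma)$ is a product with $(\ol\Gamma,E_\Gamma+D_\Gamma)$. It is therefore log canonical, and $\wt C$ is a stratum whenever $C$ is one.

The divisor $\wt D_\Gamma$ has equation $\langle n\eta,xn'v_\rho\rangle=0$, so its class is $\cO(\rho)\boxtimes\cO(\rho)\boxtimes\cL_\rho$. Hence
\[\cO(-\kappa_Y-\wt E_\Gamma-\wt D_\Gamma)=\cO(2\rho_N-\rho)\boxtimes\cO(2\rho_{N'}-\rho)\boxtimes\cL_\rho.\]
Admissibility says that $\langle\rho,\alpha^\vee\rangle\le2$ for all simple roots $\alpha$ of $N$ and of $N'$. So this line bundle is globally generated.

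The image of $\wt C$ in $\ol\Gamma$ is $NCN'$. Now apply Lemma~\ref{cones} to the pullback of $\cL_\xi$, to $\wt F$, and to the union of strata that corresponds to $\Theta$.
\end{proof}

\section{The $B$-stable subspaces}\label{s2}

In this section the Hermitian pair is arbitrary. We first recall some classical facts on $\gp_i$, omitting the index $i$ from the roots; see \cite{Sch,FK,RRS}.

We have $\mathsf S^a\gp_i=\bigoplus_{|\lambda|=a}V(\lambda)$. On partitions of $a$, the order of the weights is the usual dominance order. If $x_\gamma$ denotes a root vector, the monomial $\prod_jx_{\gamma_j}^{\lambda_j}$ has a non-zero component in $V(\lambda)$.

The $K$-orbits in $\gp_i$ are those of $x_m=x_{\gamma_1}+\dots+x_{\gamma_m}$ for $0\le m\le r$. The elements of $Kx_m$ are said to have \emph{rank} $m$, and
\[\C[\ol{Kx_m}]=\bigoplus_{\ell(\lambda)\le m}V(\lambda)^*.\]

The cocharacter $z_m=\gamma_1^\vee+\dots+\gamma_m^\vee$ is dominant, and its eigenvalues on $\gp_i$ lie in $\{0,1,2\}$. Let $L_m$ be its centralizer in $K$ and $J_m\subset\gp_i$ its eigenspace of eigenvalue $2$. The elements of $J_m$ have rank at most $m$. For $m\geq1$ the $L_m$-module $J_m$ is simple, and $\mathsf S^aJ_m$ is the sum of the simple $L_m$-modules with highest weights $\lambda$, where $|\lambda|=a$ and $\ell(\lambda)\le m$. The space $J_2$ carries a non-degenerate quadratic form $q$, preserved by $L_2$ up to scalars, whose isotropic vectors are the elements of rank at most one.

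\subsection{Leading terms}
Write
\[A=\C[\gp]=\bigoplus_{\xi=(\lambda,\mu)}A_\xi,\qquad A_\xi=(V(\lambda)\otimes V(\mu))^*.\]
In each bidegree we order the pairs $\xi$ lexicographically, using the lexicographic order on partitions. This total order $\preceq$ refines the dominance order of $K\times K$. The \emph{leading term} of a bihomogeneous polynomial is its non-zero component of largest index.

For a closed subset $Z\subset\gp$ stable under the two rescalings, let $\lt_\xi(Z)\subset A_\xi$ be the space of leading terms of index $\xi$ of elements of $\cI(Z)$, together with $0$. Then $\C[Z]$ has a filtration with quotients $A_\xi/\lt_\xi(Z)$. The same notation is used for subsets of $\gp_i$.

Let $I_1\subset\gp_1$ and $I_2\subset\gp_2$ be any $B$-stable subspaces. Let $N$ be either $K$ or the trivial group. Then $N(I_1\times I_2)$ is closed and irreducible. Define
\[D_{I_i}(\lambda)=\sum_{u\in W(I_i,\ell(\lambda))}V_u(\lambda),\qquad M_N(\xi)=\text{span of }N\cdot\big(D_{I_1}(\lambda)\otimes D_{I_2}(\mu)\big).\]

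\begin{lemma}\label{easy}
We have $\lt_\xi(N(I_1\times I_2))\subset M_N(\xi)^\perp$.
\end{lemma}

\begin{proof}
Let $f$ vanish on $N(I_1\times I_2)$ and have leading term $f_\xi$. Take $u,u'\in W$ such that $u\gamma^1_j$ is a weight of $I_1$ for $j\le\ell(\lambda)$, and $u'\gamma^2_j$ is a weight of $I_2$ for $j\le\ell(\mu)$. For $n\in N$, $g\in nBu$ and $g'\in nBu'$, the polynomial
\[f\Big(g\sum_{j\le\ell(\lambda)}s_jx_{\gamma^1_j},\ g'\sum_{j\le\ell(\mu)}t_jx_{\gamma^2_j}\Big)\]
in the variables $s,t$ is zero.

A component $f_{\xi'}$ can contribute to the coefficient of $s^\lambda t^\mu$ only if $\xi$ is a weight of the $K\times K$-module $V(\xi')$, which forces $\xi'\ge\xi$. So only $f_\xi$ contributes, and the coefficient is a non-zero multiple of $\langle f_\xi,gv_\lambda\otimes g'v_\mu\rangle$. The vectors $gv_\lambda\otimes g'v_\mu$ span $M_N(\xi)$.
\end{proof}

In particular $\lt_\lambda(I)\subset D_I(\lambda)^\perp$ for every $B$-stable subspace $I\subset\gp_i$. We call $I$ \emph{good} if equality holds for all $\lambda$. This is equivalent to
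\begin{equation}\label{dim}
\dim\mathsf S^aI=\sum_{|\lambda|=a}\dim D_I(\lambda)\qquad\text{for all }a.
\end{equation}
We call $I$ \emph{elementary} if it is good and each $D_I(\lambda)$ is zero or a single Demazure module.

\begin{lemma}\label{elem}
The following $B$-stable subspaces of $\gp_i$ are elementary:
\begin{enumerate}
\item those consisting of elements of rank at most one;
\item the spaces $J_m$;
\item the $B$-stable hyperplane of $J_2$, provided that $\dim J_2\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $I\neq0$, then $\PP(I)$ is a Schubert variety in the closed orbit of $\PP(\gp_i)$. Its Demazure modules are the spaces $D_I((a))=\mathsf S^aI$, and $D_I(\lambda)=0$ for $\ell(\lambda)\ge2$.

(2) For $\ell(\lambda)\le m$, the space $D_I(\lambda)$ is the top eigenspace of $z_m$ in $V(\lambda)$. This is the simple $L_m$-module of highest weight $\lambda$, which is a Demazure module. For $\ell(\lambda)>m$ we have $D_I(\lambda)=0$. Thus \eqref{dim} holds.

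(3) The hyperplane $I$ contains all weights of $J_2$ except $\gamma_2$. Since $q|_I$ has rank at least $3$, the quadric $Q\subset\PP(I)$ is irreducible. It is a Schubert variety whose lowest $T$-fixed point has a weight $\beta\ne\gamma_1,\gamma_2$. The pair $(\beta,\gamma_1+\gamma_2-\beta)$ consists of weights of $I$ and is $W$-conjugate to $(\gamma_1,\gamma_2)$. So for $\lambda=(\lambda_1,\lambda_2)$ the space $D_I(\lambda)$ is, up to a character, the Demazure module of $Q$ in degree $\lambda_1-\lambda_2$. It is dual to the component of that degree of $\C[I]/(q)$. Summing over $\lambda$ gives \eqref{dim}.
\end{proof}

\subsection{A sufficient condition for normality}

\begin{proposition}\label{normal}
Suppose that $I_1$ and $I_2$ are good and that one of them is elementary. Then $Z=K(I_1\times I_2)$ is normal, and $\lt_\xi(Z)=M_K(\xi)^\perp$ for all $\xi$.
\end{proposition}

\begin{proof}
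Say that $I_2$ is elementary. We claim that the restriction map
\begin{equation}\label{res}
A_\xi\longrightarrow\Ind_B^K\big(D_{I_1}(\lambda)^*\otimes D_{I_2}(\mu)^*\big)
\end{equation}
is surjective. Its kernel is $M_K(\xi)^\perp$.

We may assume that the target is non-zero. Let $S_1\subset K[v_\lambda]$ and $S_2\subset K[v_\mu]$ be the unions of Schubert varieties that span $D_{I_1}(\lambda)$ and $D_{I_2}(\mu)$. By assumption $S_2$ is irreducible, so $\{g:g[v_\mu]\in S_2\}=\ol{BvB}$ for some $v\in W$. Consider
\[p\colon Y=K\times_B(S_1\times S_2)\longrightarrow K[v_\lambda]\times K[v_\mu].\]
The fiber of $p$ over $(y,[v_\mu])$ is the fiber over $y$ of $\ol{Bv^{-1}B}\times_BS_1\to K[v_\lambda]$. It is the image of a fiber of
\[P_{\alpha_1}\times_B\dots\times_BP_{\alpha_n}\times_BS_1\longrightarrow K[v_\lambda],\]
for suitable minimal parabolic subgroups $P_{\alpha_j}$. This map is a composition of maps induced by surjections $P_\alpha\times_BS\to P_\alpha S$, with $S$ closed and $B$-stable. A fiber of such a surjection is a closed subset of $P_\alpha/B\cong\PP^1$ stable under a Borel subgroup of $\mathrm{PGL}(2)$, hence a point or the whole line. So the fibers of $p$ are connected.

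Let $\cL$ be the line bundle of weight $(\lambda,\mu)$. Since the fibers are connected, $\bigoplus_nH^0(Y,p^*\cL^n)$ is a reduced finite extension of the homogeneous coordinate ring of $p(Y)$ that is bijective on closed points. The latter ring is seminormal, by Lemma~\ref{cones} applied to $(K/B)^2$. So the two rings are equal. In particular $A_\xi$ maps onto $H^0(Y,p^*\cL)$, which contains the target of \eqref{res}. This proves the claim.

Since $I_1$ and $I_2$ are good, the images of the spaces $A_{\preceq\xi}$ filter the $B$-module $\C[I_1\times I_2]$ with quotients $D_{I_1}(\lambda)^*\otimes D_{I_2}(\mu)^*$. By left exactness of $\Ind_B^K$ and induction on $\xi$, the space $A_{\preceq\xi}$ maps onto the module induced from the corresponding step of the filtration. This has two consequences. First, every element of the kernel of \eqref{res} is the leading term of an element of $\cI(Z)$. Second, $\C[Z]$ is the ring of regular functions on the smooth variety $K\times_B(I_1\times I_2)$, so it is normal.
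\end{proof}

\section{Leading terms in the simply laced case}\label{s3}

Throughout this section $G$ is simply laced.

\begin{theorem}\label{leading}
Let $I_1\subset\gp_1$ and $I_2\subset\gp_2$ be non-zero $B$-stable subspaces, let $N$ be $K$ or the trivial group, and put $Z=N(I_1\times I_2)$. Then $\lt_\xi(Z)=M_N(\xi)^\perp$ for all $\xi$, and $Z$ is seminormal. In particular, every $B$-stable subspace of $\gp_i$ is good.
\end{theorem}

We first study one of the spaces $\gp_i$ at a time, for a fixed rank $m\ge1$. Put $L=L_m$ and $P=LB$.

\subsection{The stabilizers}
Let $y\in J_m$ have rank $m$. The stabilizer of the line $\C y$ is $H=H_L\ltimes P^{\mathrm u}$, where $H_L=H\cap L$ is reductive. It acts on $\C y$ by a character $\chi$.

If $m=1$, then $H_L=L$. If $m\ge2$, let $L'$ be the product of the simple factors of $L$ that act non-trivially on $J_m$. The other factors and the center of $L$ lie in $H_L$, and $(L',(L'\cap H)^\circ)$ is a symmetric pair of one of the types
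\[(\mathsf A_{m-1}\times\mathsf A_{m-1},\mathsf A_{m-1}),\qquad(\mathsf A_{2m-1},\mathsf C_m),\qquad(\mathsf D_n,\mathsf B_{n-1}),\qquad(\mathsf E_6,\mathsf F_4).\]
In each case the involution is a diagram automorphism that exchanges only orthogonal simple roots. After moving $y$ by an element of $L$, we may assume that it preserves a pinning adapted to $T$ and $B$. Then $H_L^\circ$ is admissible in $K$, and $B\cap H^\circ$ is a Borel subgroup of $H^\circ$. We fix such a point $y$.

The subgroup $H^\circ$ is spherical of minimal rank in the sense of Ressayre, being parabolically induced from the pairs above. By \cite[Proposition~2.2]{Re}, it has a unique closed orbit in $K/B$, and every orbit closure is obtained from this one by successive multiplication by minimal parabolic subgroups. So the closure of any double coset $BgH^\circ$ has the form $\ol{BwB}H^\circ=\ol{BwB}H_L^\circ$. Consequently, for every $B$-stable subspace $I$,
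\begin{equation}\label{cosets}
\{g\in K:\ gy\in I\}\ \text{ is a union of sets }\ \ol{BwB}\,H_L^\circ.
\end{equation}

\begin{lemma}\label{eigen}
Let $\lambda$ be a partition of $a$ with $\ell(\lambda)\le m$. The eigenfunctions of weight $\chi^a$ for the right action of $H_L$ on $\C[K]_{\le\lambda}$ are the functions $g\mapsto f(gy)$ with $f\in\bigoplus V(\nu)^*\subset\C[\ol{Kx_m}]$. Here the sum is over the partitions $\nu\le\lambda$ with $\ell(\nu)\le m$.
\end{lemma}

\begin{proof}
These functions clearly are eigenfunctions. Conversely, let $\nu\le\lambda$ be any dominant weight and let $0\neq v\in V(\nu)$ be an $H_L$-eigenvector of weight $\chi^a$. The cocharacter $z_m$ takes values in $H_L$, and $v$ has $z_m$-weight
\[2a=\langle\lambda,z_m\rangle\ge\langle\nu,z_m\rangle.\]
So $v$ lies in the top eigenspace of $z_m$ and is fixed by $P^{\mathrm u}$. Hence it is fixed by the stabilizer of $y$, and it defines an embedding of $V(\nu)^*$ into the multiplicity-free module $\C[Ky]$.

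It follows that $\nu=\sum_{j\le m}\nu_j\gamma_j$ with $\nu_j\in\mathbb Z$. Since $\nu$ is dominant and $\gamma_j>\gamma_{j+1}$, we have $\nu_1\ge\dots\ge\nu_m$. Since $\nu$ is a weight of $\mathsf S^a\gp_i$, and all weights of $\gp_i$ pair non-negatively with $\gamma_m^\vee$, we have $\nu_m\ge0$. So $\nu$ is a partition, and this copy of $V(\nu)^*$ is the one contained in $\C[\ol{Kx_m}]$.
\end{proof}

\subsection{The wonderful varieties}
Let $X$ be the wonderful compactification of $K[x_m]\cong K/H$. It is the parabolic induction of the De Concini--Procesi compactification of $L/H_L$. Let $F\subset X$ be the closed orbit and $o\in F$ its $B$-fixed point. We use the following properties; the first two are from \cite{DP}, and the third is \cite[Proposition~2.4]{Re}.

\begin{enumerate}
\item[(a)] Let $U^-$ be the unipotent radical of the parabolic subgroup opposite to the stabilizer of $o$. Then $o$ has an open neighbourhood $X^0\cong U^-\times\mathbb A^{m-1}$, where $\mathbb A^{m-1}$ is a partial compactification of $T[x_m]=(\C^*)^{m-1}$ with weights $\gamma_{j+1}-\gamma_j$. It meets $F$ in $U^-\times\{0\}$ and the open orbit in $U^-\times(\C^*)^{m-1}$.
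\item[(b)] For $\ell(\lambda)\le m$ there are globally generated line bundles $\cL_\lambda$, additive in $\lambda$, whose spaces of sections are the sums $\bigoplus V(\nu)^*$ of Lemma~\ref{eigen}. The sections vanishing on $F$ form the sum of the terms with $\nu<\lambda$. A section $f\in V(\lambda)^*$ vanishes at $g\cdot o$ if and only if $\langle f,gv_\lambda\rangle=0$.
\item[(c)] All $T$-fixed points of $X$ lie in $F$.
\end{enumerate}

Let $I\subset\gp_i$ be a $B$-stable subspace whose general element has rank $m$. Denote by $\wh I$ the closure in $X$ of $\PP(I)\cap K[x_m]$.

\begin{lemma}\label{limit}
Every irreducible component of $\wh I\cap F$ has the form $\ol{Bu\cdot o}$, where $u\gamma_1,\dots,u\gamma_m$ are weights of $I$.
\end{lemma}

\begin{proof}
We first check that no root $\alpha$ of $K$ lies in the span of the $\gamma_j$. Otherwise, comparing lengths shows that four of the numbers $\langle\alpha,\gamma_j^\vee\rangle$ equal $\pm1$. After changing the sign of $\alpha$ if necessary, we have $\langle\alpha,\gamma_j^\vee\rangle=\langle\alpha,\gamma_k^\vee\rangle=1$ for some $j\ne k$. Then $\gamma_j-\alpha$ is a weight of $\gp_i$ and $(\gamma_j-\alpha)+\gamma_k$ is a root. This is impossible because $\gp_i$ is Abelian.

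A component $C$ of $\wh I\cap F$ is $B$-stable, so $C=\ol{Bu\cdot o}$ for some $u$. As $F$ is locally defined by $m-1$ equations, $\dim C\ge\dim\wh I-(m-1)$. Put $\beta_j=u\gamma_j$ and $U'=uU^-u^{-1}$. The product map $(U'\cap B)\times(U'\cap B^-)\to U'$ is an isomorphism, and $\dim(U'\cap B)=\dim C$. By (a),
\[\wh I\cap uX^0\cong(U'\cap B)\times\Sigma,\]
where $\Sigma\subset(U'\cap B^-)\times u\mathbb A^{m-1}$ is $T$-stable and $\dim\Sigma\le m-1$.

Choose a point $(g,s)\in\Sigma$ in the open $K$-orbit. Its stabilizer in $T$ has codimension at most $m-1$ and is contained in $T'=\bigcap_j\ker(\beta_{j+1}-\beta_j)$, which has codimension $m-1$. So $(T')^\circ$ centralizes $g$. No root of $K$ is trivial on $(T')^\circ$, by the first paragraph, and therefore $g=1$.

Thus $I$ contains a vector $\sum_js_jx_{\beta_j}$ with all $s_j\ne0$. Since $I$ is $T$-stable, all the $\beta_j$ are weights of $I$.
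\end{proof}

\subsection{Proof of Theorem~\ref{leading}}
Let $m_i$ be the rank of a general element of $I_i$. We add the index $i$ to the objects introduced above for $(\gp_i,m_i)$. Let $A'$ be the coordinate ring of $\ol{Ky_1}\times\ol{Ky_2}\supset Z$. It is the sum of the $A_\xi$ with $\ell(\lambda)\le m_1$ and $\ell(\mu)\le m_2$. The other $A_\xi$ vanish on $Z$. By Lemma~\ref{easy}, it suffices to take $\xi\ne0$ with $A_\xi\subset A'$, and to show that every $f\in M_N(\xi)^\perp$ belongs to $\lt_\xi(Z)$.

\smallskip
\emph{Step 1: $f^n\in\cI(Z)+A'_{<n\xi}$ for some $n\geq1$.}
By (b), the ring $R=\bigoplus_nA'_{\le n\xi}$ is the section ring of $\cL_\lambda\boxtimes\cL_\mu$ on $X_1\times X_2$. Let $\psi\colon X_1\times X_2\to\Proj R$ be the associated map. Put $F=F_1\times F_2$ and $\wh I=\wh I_1\times\wh I_2$. The closed sets $\psi(N\wh I)$ and $\psi(F)$ have homogeneous ideals $\bigoplus_n(\cI(Z)\cap A'_{\le n\xi})$ and $\bigoplus_nA'_{<n\xi}$.

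The set $\psi(\wh I)\cap\psi(F)$ is $B\times B$-stable in the flag variety $\psi(F)$. So it is a union of orbits of $T\times T$-fixed points. The fiber of $\wh I$ over such a point is projective and $T\times T$-stable. It therefore contains a fixed point, which lies in $F$ by (c). Hence
\[\psi(N\wh I)\cap\psi(F)=N\,\psi(\wh I\cap F).\]
By Lemma~\ref{limit} and (b), $f$ vanishes on this set. The claim follows from the Nullstellensatz.

\smallskip
\emph{Step 2: $f\in\cI(Z)+A'_{<\xi}$.}
Put $\Gamma=K\times K$ and define $\varphi\colon\Gamma\to\gp$ by $\varphi(g,g')=(gy_1,g'y_2)$. Set $\Theta=\varphi^{-1}(Z)$ and $S=H_{L,1}\times H_{L,2}$. Since $\varphi(\Theta)$ is dense in $Z$, an element of $A'$ vanishes on $Z$ if and only if its pullback vanishes on $\Theta$.

Embed $N$ diagonally in $\Gamma$. Both $N$ and $S^\circ$ are admissible. By \eqref{cosets}, $\Theta$ is a union of sets $N\,\ol{B_\Gamma wB_\Gamma}\,S^\circ$. Step~1 and Proposition~\ref{criterion}(2) now give
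\[\varphi^*f=\phi_1+\phi_2,\qquad\phi_1\in\cI(\Theta)\cap\C[\Gamma]_{\le\xi},\quad\phi_2\in\C[\Gamma]_{<\xi}.\]

The set $\Theta$ is stable under right multiplication by the reductive group $S$, because $Z$ is stable under the two rescalings. So we can project this equality onto the $S$-eigenspace of weight $\chi_1^{|\lambda|}\chi_2^{|\mu|}$. By Lemma~\ref{eigen} we get $f=f_1+f_2$, where $f_1$ vanishes on $Z$ and $f_2\in A'_{<\xi}$. Thus $f\in\lt_\xi(Z)$.

Taking $N$ trivial and $\mu=0$, or $\lambda=0$, shows that $I_1$ and $I_2$ are good.

\smallskip
\emph{Step 3: seminormality.}
Let $C=\C[Z]$, and let $C^+$ be its seminormalization, which is also graded by $\mathbb N^2$. Fix $(a,b)\ne(0,0)$ and take $\xi=((a),(b))$. Then $A'_{\le n\xi}$ is the whole component of $A'$ of bidegree $(na,nb)$.

Let $S$ act on the ring of Proposition~\ref{criterion}(1), with the action in degree $n$ twisted by $(\chi_1^a\chi_2^b)^{-n}$. By Lemma~\ref{eigen} and the reductivity of $S$, the ring of invariants is $\bigoplus_nC_{na,nb}$. So this ring is seminormal.

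The rings $\bigoplus_nC_{na,nb}$ and $\bigoplus_nC^+_{na,nb}$ are the invariants of the same subgroup of $(\C^*)^2$ in $C$ and in $C^+$. The map $\Spec C^+\to\Spec C$ is a finite equivariant homeomorphism, so the induced map of quotients is finite and bijective. Therefore $C^+_{a,b}=C_{a,b}$, and $C^+=C$.\qed

\section{Multiplicities and normality}\label{s4}

Let $\{h,e,f\}$, $I_1$ and $I_2$ be as in the introduction. The subspaces $I_i$ are $B$-stable. By the representation theory of $\mathfrak{sl}_2$, the orbit of $e$ under the parabolic subgroup of $K$ defined by $h$ is dense in $I_1\times I_2$. Hence
\[\ol{Ke}=K(I_1\times I_2).\]

\subsection{The multiplicities}

\begin{lemma}\label{crystal}
We have $M_K(\lambda,\mu)=\sum_{w\in\Omega(\lambda,\mu)}U(\gk)(v_\lambda\otimes v_{w\mu})$. The multiplicity of $V(\tau)$ in this module is the number of elements $\pi$ satisfying the conditions of Theorem~\ref{A}.
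\end{lemma}

\begin{proof}
Let $C_1$ and $C_2$ be the unions of the double cosets $BuB$ for $u$ in $W(I_1,\ell(\lambda))$ and in $W(I_2,\ell(\mu))$, respectively. Then $M=M_K(\lambda,\mu)$ is generated by the vectors $v_\lambda\otimes gv_\mu$ with $g\in C_1^{-1}C_2$. The two index sets are lower sets for the Bruhat order, so $C_1^{-1}C_2=\bigcup_{w\in\Omega(\lambda,\mu)}BwB$. This proves the first claim. It also shows that
\[M=U(\mathfrak n^-)(v_\lambda\otimes D),\qquad D=\sum_{w\in\Omega(\lambda,\mu)}V_w(\mu).\]

The multiplicity of $V(\tau)$ in $M$ is the dimension of the $\tau$-weight space of $M/\mathfrak n^-M$. Since $M$ is a direct summand of $E=V(\lambda)\otimes V(\mu)$, this quotient is the image of $v_\lambda\otimes D$ in $E/\mathfrak n^-E$. By the standard presentation of $V(\lambda)$ over $U(\mathfrak n^-)$, the map $v\mapsto v_\lambda\otimes v$ induces an isomorphism
\[V(\mu)\Big/\sum_\alpha f_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}V(\mu)\ \cong\ E/\mathfrak n^-E,\]
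where the $f_\alpha$ are the Chevalley generators of $\mathfrak n^-$.

Kashiwara's lower global basis of $V(\mu)$ is indexed by the crystal $\cB(\mu)$. The subspace $f_\alpha^nV(\mu)$ is spanned by the basis elements with $\varepsilon_\alpha\ge n$, and $V_w(\mu)$ is spanned by those indexed by $\cB_w(\mu)$ \cite{Ka1,Ka2}. The second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{crystal} and complete reducibility, it suffices to prove that $\lt_\xi(\ol{Ke})=M_K(\xi)^\perp$ for all $\xi$. If $G$ is simply laced this is Theorem~\ref{leading}, or Proposition~\ref{normal} when one of the $I_i$ is zero.

Let $G$ be of type $\mathsf B_n$ with $n\ge3$. Then $\gp_i=J_2$ has dimension $2n-1\ge5$. By the classification by signed partitions \cite[Chapter~9]{CM}, the non-trivial Jordan blocks of $e\ne0$ have sizes $(2,2)$, $(3)$, $(3,3)$ or $(5)$. Up to order, the pair $I_1,I_2$ consists of:
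\begin{itemize}
\item an isotropic line and $0$, for $(2,2)$;
\item two isotropic lines, or $\gp_i$ and $0$, for $(3)$;
\item two isotropic planes, for $(3,3)$;
\item the $B$-stable hyperplane and an isotropic line, for $(5)$.
\end{itemize}
All these subspaces are elementary by Lemma~\ref{elem}, so Proposition~\ref{normal} applies.

Let $G$ be of type $\mathsf C_n$. We may take $K=\mathrm{GL}(V)$, $\gp_1=\mathsf S^2V$ and $\gp_2=\mathsf S^2V^*$, and we write $e=e_1+e_2$. By King's classification (\cite{Ki}, see also \cite[Appendix~A]{BG1}), the orbit is spherical if and only if $e^2=0$ on $V\oplus V^*$. This means that the matrix product $e_1e_2$ is zero. In that case $h$ has eigenvalues in $\{1,0,-1\}$ on $V$, each $I_i$ is one of the spaces $J_m$, and Proposition~\ref{normal} applies.

Suppose instead that $e_1e_2\ne0$, and take $\xi=((1),(1))$, the only index of bidegree $(1,1)$. Let $V_+\subset V$ and $V'_+\subset V^*$ be the sums of the positive eigenspaces of $h$. The long roots of $\gp$ are twice the weights of $V$ and of $V^*$. Hence $D_{I_1}((1))\subset\mathsf S^2V_+$ and $D_{I_2}((1))\subset\mathsf S^2V'_+$. Since $V'_+$ annihilates $V_+$, the entries of the matrix product belong to $M_K(\xi)^\perp$. They do not all vanish at $e$, so the inclusion of Lemma~\ref{easy} is strict. Thus the component of bidegree $(1,1)$ of $\C[\ol{Ke}]$ is larger than $M_K(\xi)^*$.
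\end{proof}

\begin{remark}
As an example, let $G=\mathrm{SL}(4)$ and $K=\mathrm S(\mathrm{GL}(2)\times\mathrm{GL}(2))$, with simple roots $\alpha,\alpha'$. Let $e$ be regular nilpotent with $e_1$ invertible. Then $I_1$ is a hyperplane and $I_2$ is a line, and
\[W(I_1,1)=W(I_1,2)=\{1,s_\alpha,s_{\alpha'}\},\qquad W(I_2,1)=\{1\},\qquad W(I_2,2)=\varnothing.\]
So only the partitions $\mu=(b)$ contribute. The highest weights of $M_K(\lambda,\mu)$ are $\lambda+\mu$ together with $\lambda+\mu-j\alpha$ and $\lambda+\mu-j\alpha'$ for $1\le j\le\min(\lambda_1-\lambda_2,b)$.
\end{remark}

\subsection{The exceptional pairs}

\begin{proof}[Proof of Theorem~\ref{B}]
Seminormality follows from Theorem~\ref{leading}, or from Proposition~\ref{normal} when one of the $I_i$ is zero.

Let $G$ be of type $\mathsf E_6$ or $\mathsf E_7$. The closures of the spherical nilpotent orbits are normal by \cite[Theorem~3.1]{BG2}. The other orbits are listed in Appendix~\ref{app}. Except for the two orbits of type $\mathsf A_4$, the subspace $I_2$ is the highest weight line, the space $J_2$, or the $B$-stable hyperplane of $J_2$. It is elementary by Lemma~\ref{elem}, and $I_1$ is good by Theorem~\ref{leading}. So $\ol{Ke}$ is normal by Proposition~\ref{normal}.

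It remains to treat the orbits of type $\mathsf A_4$. We first show that their closures are set-theoretic complete intersections. The nilpotent cone is the zero set of the basic invariants $f_1,\dots,f_r$, where $f_j$ spans the invariants in $A_{((1^j),(1^j))}$. Their differentials are linearly independent at the regular nilpotent elements \cite{KR}.

In type $\mathsf E_6$ we have $\dim\gp=32$ and $r=2$. The orbit of type $\mathsf A_4$ has dimension $30$, and all other nilpotent orbits have dimension at most $26$. So $\ol{Ke}$ is the zero set of $f_1$ and $f_2$.

In type $\mathsf E_7$ we have $\dim\gp=54$ and $r=3$. Moreover $f_3=\delta_1\delta_2$, where $\delta_i$ is the cubic semi-invariant on $\gp_i$. The zero set of $f_1,f_2,\delta_1,\delta_2$ is a union of nilpotent orbits, and each of its components has dimension at least $50$. Since $df_3$ vanishes on it, it contains neither of the two regular orbits, which have dimension $51$. The orbit of type $\mathsf A_4$ has dimension $50$, and all remaining orbits have dimension at most $43$. So this zero set is $\ol{Ke}$.

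In both cases $\ol{Ke}$ is the support of a Cohen--Macaulay scheme and is smooth outside a subset of codimension at least $4$. The spectrum of a Cohen--Macaulay local ring is connected in codimension one \cite{Ha}. Distinct formal branches of $\ol{Ke}$ can meet only over the singular locus. So $\ol{Ke}$ has a single formal branch at each point, and its normalization map is bijective. Being seminormal, $\ol{Ke}$ is normal.
\end{proof}

\begin{remark}
The list of subspaces given above for type $\mathsf B$ is valid for all the pairs $(\mathrm{SO}(n+2),\mathrm{SO}(n)\times\mathrm{SO}(2))$ with $n\ge5$. So Proposition~\ref{normal} also shows that all their nilpotent orbit closures are normal.
\end{remark}

\appendix

\section{The non-spherical orbits of the exceptional Hermitian pairs}\label{app}

Let $G$ be of type $\mathsf E_n$ with $n=6$ or $7$. Let $K$ be the Levi subgroup that omits $\alpha_n$, and let $\gp_1$ be spanned by the root vectors in which $\alpha_n$ has coefficient $1$.

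There are $12$ non-zero nilpotent orbits for $n=6$ and $22$ for $n=7$; see \cite{Dj} or \cite[\S9.6]{CM}. Of these, $9$ and $12$ are spherical \cite{Ki,BG2}, with dimensions at most $24$ and $38$, respectively. The table lists the others, up to an automorphism of $G$ that exchanges $\gp_1$ and $\gp_2$. The third column gives the number of orbits represented by each row, and the fourth gives the values $\alpha_1(h),\dots,\alpha_{n-1}(h);\alpha_n(h)$. The last column is read off from the fourth.

\begin{center}
\small
\begin{tabular}{c|c|c|c|c|c}
$G$ & type of $Ge$ & orbits & $h$ & $\dim Ke$ & $I_2$\\ \hline
$\mathsf E_6$ & $\mathsf A_3$ & 2 & $0,3,0,0,1;-2$ & 26 & line\\
 & $\mathsf A_4$ & 1 & $0,2,2,0,2;-6$ & 30 & dimension $6$\\ \hline
$\mathsf E_7$ & $\mathsf A_3$ & 2 & $3,0,0,0,0,1;-2$ & 42 & line\\
 & $2\mathsf A_2$ & 1 & $2,0,0,0,0,2;-4$ & 42 & hyperplane of $J_2$\\
 & $(\mathsf A_3+\mathsf A_1)''$ & 2 & $2,0,0,0,0,2;-2$ & 43 & line\\
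 & $(\mathsf A_3+\mathsf A_1)''$ & 2 & $4,0,0,0,0,0;-2$ & 43 & $J_2$\\
 & $\mathsf A_4$ & 1 & $2,2,0,0,0,2;-6$ & 50 & dimension $10$\\
 & $\mathsf A_5''$ & 2 & $4,0,0,0,0,4;-6$ & 51 & hyperplane of $J_2$
\end{tabular}
\end{center}

In type $\mathsf E_7$, the space $J_2\subset\gp_2$ has dimension $10$ and is spanned by the root vectors of $\gp_2$ in which $\alpha_1$ does not occur.

\end{document}
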